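\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\clsp}{\overline{\operatorname{span}}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Mansfield Imprimitivity for Degenerate $C^*$-Coactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when nondegeneracy can be dropped from Mansfield's imprimitivity
theorem. Let $N$ be a closed normal subgroup of a locally compact group
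$G$, and let $R$ be the amenable radical of $N$. The theorem holds for all
reduced coactions of $G$ if and only if $N/R$ has open centralizer in
$G/R$. In particular, all reduced coactions of $G$ are nondegenerate if
and only if the amenable radical of $G$ is open. For full coactions,
nondegeneracy can be dropped if $N$ is amenable or discrete. If $N$ is Lie
or almost connected, it can be dropped exactly when the identity component
of $N$ has no noncompact quotient with property~(T). We also construct
degenerate full coactions of discrete groups.
\end{abstract}

\maketitle

\section{Introduction}

Given a nondegenerate reduced coaction $\delta$ of a locally compact group
$G$ on a $C^*$-algebra $A$ and an amenable closed normal subgroup $N$,
Mansfield \cite[Theorem~27]{Man} constructed a Morita equivalence between
$A\times_\delta G\times_{\hat\delta}N$ and $A\times_{\delta|}G/N$.
Kaliszewski and Quigg \cite[Theorem~3.3 and Corollary~3.4]{KQ} dispensed
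with amenability. For a nondegenerate full coaction they showed that
Mansfield's bimodule $Y^G_{G/N}$ links $A\times G\times_rN$ with the image
of
\[
j_A\times j_G|\colon A\times_{\delta|}G/N\to M(A\times G),
\]
and that this map is faithful when $N$ is amenable or $\delta$ is normal.
The theorem has since been extended to nonnormal subgroups \cite{EKR,HR},
to full crossed products by $N$ \cite{KQ2}, and to exotic ones \cite{BE}.

All these results assume that $\delta$ is nondegenerate. The assumption is
redundant when $G$ is amenable (\cite[Lemma~3.8]{Lan},
\cite[Proposition~6]{Kat}), and for reduced coactions when $G$ is discrete
\cite[Corollaire~7.15]{BS}. Whether it is always redundant is a
long-standing question; see \cite[Appendix~A]{EKQR}. The note \cite{KQE}
records the general belief that it is, and asks in particular whether a
full coaction with nondegenerate normalization must be nondegenerate.

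We show that both questions have negative answers, and we find out how far
Mansfield's theorem extends without the assumption. In Section~3 we give a
necessary and sufficient condition on an individual full coaction
(Theorem~\ref{criterion}). For amenable $N$ it follows that
$A\times G\times N$ is Morita equivalent to $A\times_{\delta|}G/N$ with no
hypothesis on $\delta$ at all.

Section~4 settles the reduced case for all $G$ and all closed normal $N$.
If $R$ is the amenable radical of $N$, then Mansfield's theorem holds for
every reduced coaction of $G$ if and only if the centralizer of $N/R$ in
$G/R$ is open (Theorem~\ref{reduced}). Otherwise there is a coaction on an
AF algebra for which the two algebras in the theorem are not Morita
equivalent by any bimodule. Taking $N=G$, we find that every reduced
coaction of $G$ is nondegenerate if and only if the amenable radical of
$G$ is open (Corollary~\ref{landstad}).

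For full coactions the answer is different. Let $N^\circ$ be the identity
component of $N$, and suppose that $N/N^\circ$ has open amenable radical.
This covers all amenable, discrete, Lie and almost connected $N$, with $G$
arbitrary. In Section~5 we prove that nondegeneracy can be deleted from
Theorem~3.3 and Corollary~3.4 of \cite{KQ} if and only if $N^\circ$ has no
noncompact quotient with property~(T) (Theorem~\ref{full}). We do not have
such a classification for general totally disconnected $N$. In Section~6 we
characterize the groups all of whose full coactions are nondegenerate, by a
condition on ideals of $C^*(G)$. This condition fails for some discrete
groups, which answers the question in \cite{KQE}.

Several of our tools have earlier sources. The compression in
Proposition~\ref{state} generalizes the use of the canonical trace in the
discrete case. Lemmas~\ref{average} and~\ref{boundary} adapt the Powers
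averaging and boundary arguments of \cite{BKKO,Haa}. Kennedy and Raum
\cite{KR} used boundaries to prove that $C^*_r(G)$ has a tracial state
exactly when the amenable radical is open. The analytic continuation in
Lemma~\ref{connected} is an idea of De Canni\`ere and Haagerup \cite{DH}.

\section{Preliminaries}

Let $G$ be a locally compact group with left Haar measure, left regular
representation $\lambda$, group von Neumann algebra $VN(G)$, and Fourier
and Fourier--Stieltjes algebras $A(G)\subset B_r(G)\subset B(G)$. Put
$A_c(G)=A(G)\cap C_c(G)$. We write $\lambda_{G/H}$ for the quasi-regular
representation attached to a closed subgroup $H$, and $\Rad(G)$ for the
largest amenable closed normal subgroup. If $R$ is amenable, closed and
normal, then $\lambda_{G/R}$ is weakly contained in $\lambda$, so
$A(G/R)\subset B_r(G)$. Tensor products of $C^*$-algebras are minimal, and
inner products are linear in the first variable.

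We regard states of $C^*(G)$ and $C^*_r(G)$ as positive definite functions,
and subgroups of $G$ act on them by conjugation. On states, the weak*
topology is that of uniform convergence on compact sets
\cite[13.5.2]{Dix}. By Ascoli's theorem, a weak* compact set $K$ of states
therefore satisfies
\begin{equation}\label{equi}
\lim_{s\to e}\ \sup_{\psi\in K}|\psi(s)-1|=0.
\end{equation}

\subsection*{Coactions}

Let $\Q$ be $C^*(G)$ or $C^*_r(G)$. We view $G$ inside $M(\Q)$, and write
$\delta_G$ for the comultiplication $s\mapsto s\otimes s$. A
\emph{coaction} of $G$ on $A$, \emph{full} or \emph{reduced} according to
the choice of $\Q$, is an injective homomorphism
$\delta\colon A\to M(A\otimes\Q)$ such that $\delta(A)(A\otimes\Q)$ has
dense span in $A\otimes\Q$ and
\[
\delta(A)(1\otimes\Q)\subset A\otimes\Q,\qquad
(\delta\otimes\iota)\circ\delta=(\iota\otimes\delta_G)\circ\delta .
\]
For $u$ in $\Q^*$, which is $B(G)$ or $B_r(G)$, the map
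$\delta_u=(\iota\otimes u)\circ\delta$ takes $A$ into $A$, and
$\delta_u\delta_v=\delta_{uv}$. For a full coaction, $\delta_1$ is the
identity, because $\delta\circ\delta_1=\delta$. Put
\[
A_0=\clsp\{\delta_u(a):u\in A(G),\ a\in A\}.
\]
This space is invariant under every $\delta_u$. The coaction is
\emph{nondegenerate} if $A_0=A$.

Represent $A$ faithfully and nondegenerately on $\Hh$. On
$\Hh\otimes L^2(G)$ put $j_A=(\iota\otimes\lambda)\circ\delta$ and
$j_G=1\otimes M$, where $M$ denotes multiplication operators. Then
$j_A(A)\subset B(\Hh)\mathbin{\bar\otimes}VN(G)$, and the crossed product
is $A\times G=\clsp\,j_A(A)j_G(C_0(G))$. The dual action $\hat\delta$ is
conjugation by the right regular representation. A full coaction is
\emph{normal} if $j_A$ is faithful; for a reduced coaction $j_A$ is always
faithful. For a closed subgroup $H$, let $A\times_rG/H$ be the
$C^*$-algebra generated by $j_A(A)j_G(C_0(G/H))$.

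If $\delta$ is full and $N$ is closed and normal, then $\delta$ restricts
to a full coaction $\delta|$ of $G/N$, and $A\times_rG/N$ is the image of
$j_A\times j_G|$. By \cite[Lemma~3.2]{KQ}, which does not assume
nondegeneracy, this map is faithful if $\delta$ is normal or $N$ is
amenable.

Let $\pi$ be a representation of $\Q$ on $\Ll$, and define $U_\pi$ on
$L^2(G,\Ll)$ by $(U_\pi\phi)(g)=\pi_g\phi(g)$. We suppress identity
operators on $\Hh$. Since
$U_\pi(\lambda_s\otimes1)U_\pi^*=\lambda_s\otimes\pi_s$, the coaction
identity gives
\begin{equation}\label{fell}
j_\pi(a):=(j_A\otimes\pi)(\delta(a))=U_\pi(j_A(a)\otimes1)U_\pi^*.
\end{equation}
Slicing $j_\pi(a)$ by a vector functional on $\Ll$ gives
$j_A(\delta_u(a))$, where $u$ is the corresponding coefficient of $\pi$.

For bounded continuous $\eta\colon G\to\Ll$, define
$T_\eta\colon L^2(G)\to L^2(G,\Ll)$ by $(T_\eta\phi)(g)=\phi(g)\eta(g)$.
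Then $\|T_\eta\|\le\|\eta\|_\infty$, and
\begin{equation}\label{T}
T_{\eta'}^*(\lambda_s\otimes1)T_\eta=\lambda_sM(F),\qquad
F(g)=\langle\eta(g),\eta'(sg)\rangle .
\end{equation}

\subsection*{The nondegenerate part}

The next lemma is essentially in \cite{Kat} and \cite[\S1]{Qui}. We include
a proof that covers both kinds of coaction.

\begin{lem}\label{part}
$A_0$ is a $C^*$-subalgebra of $A$ with $\clsp\,A_0A=A$, and $\delta$
restricts to a nondegenerate coaction on $A_0$.
\end{lem}

\begin{proof}
We have $\delta_u(a)^*=\delta_{\tilde u}(a^*)$ with
$\tilde u(s)=\overline{u(s^{-1})}$. Let
$m_u=(\iota\otimes u)\circ\delta_G$, which multiplies $C_c(G)$ pointwise
by $u$. The map $\iota\otimes m_u$ is strictly continuous on bounded sets,
and $\delta\circ\delta_u=(\iota\otimes m_u)\circ\delta$. Take
$u,v,w\in A_c(G)$ with $w=1$ on $(\supp u)(\supp v)$. Then
$\iota\otimes m_w$ fixes the product
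$(\iota\otimes m_u)(x)\,(\iota\otimes m_v)(y)$ for
$x,y\in A\odot C_c(G)$, hence for all $x,y\in M(A\otimes\Q)$. Thus
$\delta_w$ fixes $\delta_u(a)\delta_v(b)$, and $A_0$ is a $C^*$-algebra.
Slicing $\clsp\,\delta(A)(A\otimes\Q)=A\otimes\Q$ by a nonzero element of
$A(G)$ gives $\clsp\,A_0A=A$.

The elements $a$ with $a=\delta_w(a)$ for some $w\in A_c(G)$ are dense in
$A_0$. For such $a$, and for $f\in A_c(G)$ and $z\in\Q$,
\begin{align*}
\delta(a)(1\otimes f)&=\int_G\delta_{f_t}(a)\otimes t\,dt,
 & f_t(s)&=f(s^{-1}t),\\
a\otimes fz&=\int_G\delta(\delta_{f^t}(a))(1\otimes tz)\,dt,
 & f^t(s)&=f(st).
\end{align*}
Indeed, $t\mapsto wf_t$ and $t\mapsto wf^t$ belong to $C_c(G,A(G))$, and
the two sides of each formula have the same slices by $\Q^*$. Hence
$\clsp\,\delta(A_0)(1\otimes\Q)=A_0\otimes\Q$, which gives the remaining
assertion.
\end{proof}

Call a representation $\pi$ of $\Q$ \emph{smoothing} for $\delta$ if
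$j_A(\delta_u(A))\subset j_A(A_0)$ for every coefficient $u$ of $\pi$.

\begin{lem}\label{smooth}
A representation weakly contained in a family of smoothing representations
is smoothing. In particular, $j_A(\delta_u(A))\subset j_A(A_0)$ for all
$u\in B_r(G)$.
\end{lem}

\begin{proof}
For $\omega\in A^*$ and $a\in A$ put
$m(\omega,a)=(\omega\otimes\iota)(\delta(a))\in M(\Q)$, so that
\begin{equation}\label{m}
u(m(\omega,a))=\omega(\delta_u(a))\qquad\text{for }u\in\Q^*.
\end{equation}
The subspace $A_0+\ker j_A$ is closed. By the Hahn--Banach theorem, $\pi$
is smoothing if and only if it kills $m(\omega,a)$ for all $a$ and all
$\omega$ vanishing on this subspace. Now $\pi$ kills a multiplier $m$
exactly when $m\Q\subset\ker\pi$, so the first assertion follows. The
second holds because $\lambda$ is smoothing.
\end{proof}

\subsection*{Mansfield's bimodule}

Mansfield's algebra $\D\subset A\times G$ is the union, over
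$u\in A_c(G)$ and compact $E\subset G$, of the spaces
\[
\clsp\{j_A(\delta_u(a))j_G(f):a\in A,\ f\in C_c(G),\ \supp f\subset E\}.
\]
It is completed in the inner product $\int_H\hat\delta_h(x^*y)\,dh$. We
use the following known result.

\begin{thm}[{\cite[Theorem~27]{Man}, \cite[Theorem~3.3]{KQ},
\cite[Theorem~3.1]{HR}}]\label{known}
Let $\delta$ be a nondegenerate full or reduced coaction of $G$ on $A$, and
let $H$ be a closed subgroup. Then
$A\times_rG/H=\clsp\,j_A(A)j_G(C_0(G/H))$, and $\D$ completes to an
$A\times G\times_rH$--$A\times_rG/H$ imprimitivity bimodule $Y^G_{G/H}$.
\end{thm}

For $u\in A_c(G)$ we have $\delta_u(A)=\delta_u(A_0)$. So an arbitrary
coaction has the same $\D$ as its restriction to $A_0$, and $Y^G_{G/H}$ is
defined for it too.

\section{Mansfield Imprimitivity}

Let $\delta$ be any coaction of $G$ on $A$, and let $H$ be a closed
subgroup.

\begin{defn}
We call $\delta$ \emph{$H$-nondegenerate} if
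$A\times_rG/H=A_0\times_rG/H$, that is, if
\[
j_A(A)j_G(C_0(G/H))\subset\clsp\,j_A(A_0)j_G(C_0(G/H)).
\]
\end{defn}

If $j_A$ is faithful, $G$-nondegeneracy is ordinary nondegeneracy. The
following proposition underlies all our extensions of
Theorem~\ref{known}.

\begin{prop}\label{state}
Let $\psi$ be an $H$-invariant state of $\Q$ with GNS representation $\pi$.
If the conjugate representation $\bar\pi$ is smoothing for $\delta$, then
$\delta$ is $H$-nondegenerate.
\end{prop}

\begin{proof}
Write $B_0=A_0\times_rG/H$. Let $\xi\in\Ll$ be the cyclic vector, and put
$v(g)=\pi_g\xi$. Since $\psi$ is $H$-invariant,
$V_h\pi_s\xi=\pi_{sh^{-1}}\xi$ defines a continuous unitary representation
$V$ of $H$. It commutes with $\pi$, and $V_hv(gh)=v(g)$. The operator $T_v$
is an isometry, and \eqref{fell} gives $j_\pi(a)T_v=T_vj_A(a)$.

Fix $a\in A$ and $f\in C_c(G/H)$. For $z\in\Q$, the number
$\|v(g)-\pi(z)v(g)\|$ depends only on $gH$. So as $z$ runs through a
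bounded approximate identity, $f\pi(z)v\to fv$ uniformly on $G$. Therefore
\[
j_A(a)j_G(f)=T_v^*j_\pi(a)T_{fv}
=\lim_z\,T_v^*(j_A\otimes\pi)\bigl(\delta(a)(1\otimes z)\bigr)T_{fv}
\]
in norm. Since $\delta(a)(1\otimes z)\in A\otimes\Q$, it suffices to prove
that
\begin{equation}\label{goal}
T_v^*(j_A(b)\otimes1)T_\eta\in B_0
\end{equation}
for all $b\in A$ and all $\eta$ of the form $f\pi(z)v$.

Such an $\eta$ satisfies $V_h\eta(gh)=\eta(g)$. Choose
$0\le\beta\in C_c(G)$ such that $\int_H\beta(gh)\,dh$ is at most $1$
everywhere and equals $1$ for $gH\in\supp f$. Then
$\eta(g)=\int_H\beta(gh)V_h\eta(gh)\,dh$. Using a partition of unity on
$\supp\beta$, we see that $\eta$ is a uniform limit of finite sums of
functions
\[
g\mapsto\int_H\gamma(gh)V_h\zeta\,dh,\qquad
0\le\gamma\in C_c(G),\quad\zeta\in\Ll .
\]
So it is enough to prove \eqref{goal} when $\eta$ is one of these.

Put $w(g)=\int_H\gamma(gh)v(gh)\,dh$. This function lies in
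$C_c(G/H,\Ll)$, and
\begin{align*}
\langle\eta(g),v(sg)\rangle
&=\int_H\gamma(gh)\langle\zeta,v(sgh)\rangle\,dh\\
&=\langle\zeta,\pi_sw(g)\rangle
=\langle\bar\pi_s\overline{w(g)},\bar\zeta\rangle .
\end{align*}
Regard $\bar\zeta$ as a constant function on $G$. By \eqref{T}, the normal
maps
\[
y\mapsto T_v^*(y\otimes1)T_\eta\qquad\text{and}\qquad
y\mapsto T_{\bar\zeta}^*\,U_{\bar\pi}(y\otimes1)U_{\bar\pi}^*\,T_{\bar w}
\]
agree on $\lambda(G)$. Hence their amplifications agree on
$B(\Hh)\mathbin{\bar\otimes}VN(G)$, and
\[
T_v^*(j_A(b)\otimes1)T_\eta=T_{\bar\zeta}^*\,j_{\bar\pi}(b)\,T_{\bar w}.
\]
Approximate $w$ uniformly by finite sums of functions $f_i\zeta_i$ with
$f_i\in C_c(G/H)$ and $\zeta_i\in\Ll$. The right side is then approximated
in norm by $\sum_ij_A(\delta_{u_i}(b))j_G(\bar f_i)$, where
$u_i(s)=\langle\bar\pi_s\bar\zeta_i,\bar\zeta\rangle$. These sums lie in
$B_0$ because $\bar\pi$ is smoothing.
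\end{proof}

\begin{cor}\label{tempered}
If $C^*_r(G)$ has an $H$-invariant state, then every full or reduced
coaction of $G$ is $H$-nondegenerate. Such a state exists if $H$ contains
an amenable closed normal subgroup $R$ of $G$ for which $H/R$ has open
centralizer in $G/R$.
\end{cor}

\begin{proof}
The GNS representation of a state of $C^*_r(G)$ is weakly contained in
$\lambda$, and so is its conjugate. Thus Lemma~\ref{smooth} and
Proposition~\ref{state} give the first statement.

For the second, let $C$ be the centralizer and take a unit vector
$\xi\in L^2(C)\subset L^2(G/R)$. Then
$\langle\lambda_{G/R}(\cdot)\xi,\xi\rangle$ is a state of $C^*_r(G)$. As a
function on $G/R$ it vanishes off $C$, and conjugation by $H$ fixes $C$
pointwise. So it is $H$-invariant.
\end{proof}

The case $H=\{e\}$ gives $A\times G=A_0\times G$. Applying
Theorem~\ref{known} to $A_0$, we obtain:

\begin{cor}\label{bimodule}
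For every coaction, $Y^G_{G/H}$ is an
$A\times G\times_rH$--$A_0\times_rG/H$ imprimitivity bimodule. It is an
$A\times G\times_rH$--$A\times_rG/H$ imprimitivity bimodule if and only if
$\delta$ is $H$-nondegenerate.
\end{cor}

\begin{lem}\label{quasi}
If a full coaction $\delta$ is $H$-nondegenerate, then $\lambda_{G/H}$ is
smoothing for $\delta$.
\end{lem}

\begin{proof}
Put $\sigma=\lambda_{G/H}$, and let $M'$ be the multiplication
representation of $C_0(G/H)$ on $L^2(G/H)$. The operator
$U_\sigma^*(1\otimes M'(f))U_\sigma$ is multiplication by
$(g,tH)\mapsto f(gtH)$. By \eqref{fell}, the operator
$U_\sigma^*j_\sigma(a)(1\otimes M'(f))U_\sigma$ therefore acts on
$L^2(G/H,\Hh\otimes L^2(G))$ as the strongly continuous field
\[
tH\mapsto(1\otimes\rho_t)\,j_A(a)j_G(f)\,(1\otimes\rho_t)^*,
\]
where $\rho$ is the right regular representation. It follows that
$j_A(a)j_G(f)\mapsto j_\sigma(a)(1\otimes M'(f))$ extends to a linear
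contraction on $A\times_rG/H$.

Compose this contraction with the slice by vectors
$\zeta,\zeta'\in L^2(G/H)$. The result sends $j_A(a)j_G(f)$ to
$j_A(\delta_u(a))$, where $u(s)=\langle\sigma_sM'(f)\zeta,\zeta'\rangle$.
So it maps $A_0\times_rG/H$ into $j_A(A_0)$. By $H$-nondegeneracy,
$j_A(\delta_u(a))\in j_A(A_0)$ for every $a\in A$. The vectors
$M'(f)\zeta$ are dense, so $\sigma$ is smoothing.
\end{proof}

We can now say exactly what replaces nondegeneracy in the theorem of
Kaliszewski and Quigg.

\begin{thm}\label{criterion}
Let $\delta$ be a full coaction of $G$ on $A$, and let $N$ be a closed
normal subgroup. Then $Y^G_{G/N}$ is an
$A\times G\times_rN$--$\im(j_A\times j_G|)$ imprimitivity bimodule if and
only if $\lambda_{G/N}$ is smoothing, that is, if and only if
\[
\delta_u(A)\subset A_0+\ker j_A\qquad\text{for all }u\in A(G/N).
\]
\end{thm}

\begin{proof}
By Corollary~\ref{bimodule}, the first condition is $N$-nondegeneracy. One
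direction is Lemma~\ref{quasi}. For the other, apply
Proposition~\ref{state} to any vector state of $\lambda_{G/N}$.
\end{proof}

\begin{cor}\label{amenable}
If $N$ is amenable, then $Y^G_{G/N}$ is an
$A\times G\times N$--$A\times_{\delta|}G/N$ imprimitivity bimodule for
every full coaction of $G$.
\end{cor}

\begin{proof}
Here $A(G/N)\subset B_r(G)$ and $j_A\times j_G|$ is faithful. Apply
Lemma~\ref{smooth} and Theorem~\ref{criterion}.
\end{proof}

Amenability is needed for this. If $j_A\times j_G|$ is faithful for
$(C^*(G),\delta_G)$, then $\lambda_{G/N}$ is weakly contained in $\lambda$
by \cite[Lemma~3.1]{KQ}, and so $N$ is amenable.

\section{Imprimitivity for Reduced Coactions}

We now construct degenerate coactions. The first step is an averaging
lemma.

\begin{lem}\label{average}
Let a group $H$ act on a $C^*$-algebra $B$ by automorphisms $\alpha_h$.
Suppose that no nonempty weak* compact convex set of states of $B$ is
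$H$-invariant. Then for each positive $b\in B$ there are integers
$n_k\ge2$ and elements $h_{k,i}\in H$ with
\[
\lim_{k\to\infty}\Bigl\|\frac1{n_k}\sum_{i=1}^{n_k}
\alpha_{h_{k,i}}(b)\Bigr\|=0.
\]
\end{lem}

\begin{proof}
Otherwise the convex hull of the orbit of $b$ has distance $\varepsilon>0$
from $0$. By the Hahn--Banach theorem there is a self-adjoint functional
$\phi$ with $\|\phi\|\le1$ and $\phi(\alpha_h(b))\ge\varepsilon$ for all
$h$. Its positive part has the same properties. The positive functionals
with these properties form a weak* compact convex invariant set $K$, and
$0\notin K$. The norm is lower semicontinuous, so it attains a minimum
$c>0$ on $K$. Then $\{c^{-1}\phi:\phi\in K,\ \|\phi\|\le c\}$ is a nonempty
compact convex invariant set of states, a contradiction.
\end{proof}

Given $h_{k,i}\in G$ for $k\ge1$ and $1\le i\le n_k$, where $n_k\ge2$, put
\[
\nu_k(z)=\Bigl\|\frac1{n_k}\sum_{i=1}^{n_k}
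h_{k,i}\,zz^*\,h_{k,i}^{-1}\Bigr\|^{1/2}\qquad\text{for }z\in\Q.
\]
Each $\nu_k$ is a contractive seminorm with
$\nu_k(zz')\le\nu_k(z)\|z'\|$. So $\{z:\nu_k(z)\to0\}$ is a closed right
ideal.

\begin{prop}\label{example}
Let the $h_{k,i}$ lie in a closed subgroup $H$. Let $q\in M(\Q)$ be a
projection, possibly $0$, such that $\lambda(q)=0$, $h_{k,i}q=q$ for all
$k,i$, and $\nu_k(z)\to0$ for all $z\in(1-q)\Q$. Then there is a coaction
$\delta\colon A\to M(A\otimes\Q)$ on a unital AF algebra such that $j_A$ is
faithful and $\delta$ is not $H$-nondegenerate. If $H$ is normal, then
$A\times G\times_rH$ is not Morita equivalent to $A\times_rG/H$.
\end{prop}

\begin{proof}
Let $I=\bigoplus_kM_{n_k}$, with matrix units $E_{il}$ in each summand. Let
$p_k=n_k^{-1}\sum_{i,l}E_{il}$, a rank-one projection in $M_{n_k}$, and let
$p=(p_k)\in\prod_kM_{n_k}$. Put
\[
A=I+\C p+\C1,
\]
acting on $\Hh=\bigoplus_k\C^{n_k}$. Define a unitary
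$W=(W_k)\in M(I\otimes\Q)$ by $W_k=\sum_iE_{ii}\otimes h_{k,i}^{-1}$, and
put $\delta(a)=W(a\otimes1)W^*$. In the $k$th summand,
\[
\delta(E_{il})=E_{il}\otimes h_{k,i}^{-1}h_{k,l}.
\]

We have $\delta(p_k)=S_kS_k^*$ for the partial isometry
$S_k=n_k^{-1/2}\sum_iE_{i1}\otimes h_{k,i}^{-1}$. Hence
\[
\|\delta(p_k)(1\otimes z)\|^2=\|S_k^*(1\otimes zz^*)S_k\|=\nu_k(z)^2 .
\]
Also $\delta(p)(1\otimes qz)=p\otimes qz$. Therefore
\begin{equation}\label{key}
\delta(p)(1\otimes z)\in p\otimes qz+I\otimes\Q
\qquad\text{for all }z\in\Q.
\end{equation}
It follows that $\delta(A)(1\otimes\Q)\subset A\otimes\Q$, so $\delta$ is a
unital injective homomorphism into $M(A\otimes\Q)$. The coaction identity
holds in each summand, and the summands separate the points of
$M(A\otimes\Q\otimes\Q)$. Thus $\delta$ is a coaction. The map $j_A$ is
faithful, being unitarily equivalent to $a\mapsto a\otimes1$.

Clearly $I+\C1\subset A_0$. By Cohen factorization each $u\in A(G)$ has the
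form $u'(\,\cdot\,z)$ with $u'\in A(G)$ and $z\in\Q$. Since
$\lambda(q)=0$, we have $u'(qz)=0$, and \eqref{key} gives
$\delta_u(p)\in I$. Hence $A_0=I+\C1$.

Take $f\in C_0(G/H)$ with $f(eH)=1$, and write $P_k=j_A(p_k)$. On
$\C^{n_k}\otimes L^2(G)$ we have
\[
\|P_kj_G(f)\|^2=\sup_{x\in G/H}\frac1{n_k}\sum_i|f(h_{k,i}^{-1}x)|^2\ge1.
\]
For any $f'\in C_0(G/H)$, a diagonal entry of
$j_G(f')^*(1-P_k)j_G(f')$ shows that
$\|(1-P_k)j_G(f')\|^2\ge\|f'\|^2/2$. Consequently
\[
\|P_kj_G(f)-j_G(f')\|\ge\max\{1-\|f'\|,\ \|f'\|/\sqrt2\}>\tfrac13
\]
for every $k$. An element of the linear span of $j_A(A_0)j_G(C_0(G/H))$
differs from some $j_G(f')$ by an operator whose $k$th component tends to
$0$ in norm. So $j_A(p)j_G(f)\notin A_0\times_rG/H$.

Finally, suppose that $H$ is normal. Then $(\iota\otimes\lambda)(W)$
commutes with $j_G(C_0(G/H))$, so
\[
A\times_rG/H\cong A\otimes C_0(G/H),\qquad
A_0\times_rG/H\cong A_0\otimes C_0(G/H).
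\]
The primitive ideal space of $A_0$ is the one-point compactification of
$\mathbb N$. That of $A$ is not Hausdorff, since the coordinate
representations converge to both characters of $A/I\cong\C^2$. So the two
displayed algebras are not Morita equivalent. The second is Morita
equivalent to $A\times G\times_rH$ by Corollary~\ref{bimodule}.
\end{proof}

\begin{prop}\label{necessary}
Let $H$ be a closed subgroup. If no nonempty weak* compact convex set of
states of $C^*_r(G)$ is $H$-invariant, then the hypotheses of
Proposition~\ref{example} can be met with $\Q=C^*_r(G)$ and $q=0$.
\end{prop}

\begin{proof}
Take a nonzero $f\ge0$ in $C_c(G)$, and apply Lemma~\ref{average} to
$b=f*f^*$. As a function, $b$ is nonnegative and $b(e)>0$. So there is a
neighborhood $O$ of $e$ such that, for every $0\le z\in C_c(G)$ supported
in $O$, the function $z*z^*$ is pointwise dominated by a multiple of $b$.
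Conjugation preserves the pointwise order, and $0\le f_1\le f_2$ implies
$\|\lambda(f_1)\|\le\|\lambda(f_2)\|$. Hence $\nu_k(z)\to0$ for all such
$z$. These include an approximate identity, so the closed right ideal
$\{z:\nu_k(z)\to0\}$ is all of $C^*_r(G)$.
\end{proof}

To turn this into a condition on the group, we use the Furstenberg boundary
$X$ of $G$. It is a compact $G$-space in which the closure of the orbit of
any probability measure contains every point mass. The kernel of the action
on $X$ is $\Rad(G)$ \cite[Proposition~7]{Fur}.

\begin{lem}\label{boundary}
Let $\psi$ be a state of $C^*_r(G)$ and let $s\in G$. If
$\inf_{t\in G}|\psi(t^{-1}st)|>0$, then $s\in\Rad(G)$.
\end{lem}

\begin{proof}
Extend $\psi$ to a state of $C(X)\times_rG$. This gives a covariant
representation $(\mu,U)$ and a unit vector $\xi$ with
$\psi(t)=\langle U_t\xi,\xi\rangle$. Suppose that $sx\ne x$ for some
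$x\in X$. Choose $f\in C(X)$ with $0\le f\le1$ and $f(x)=1$, whose support
is disjoint from its translate by $s$. Then $\mu(f)U_s\mu(f)=0$.

There is a net $(t_i)$ such that the measures on $X$ defined by the vectors
$\xi_i=U_{t_i}\xi$ converge to the point mass at $x$. Then
$\|\mu(f)\xi_i-\xi_i\|\to0$, so
$\psi(t_i^{-1}st_i)=\langle U_s\xi_i,\xi_i\rangle\to0$. This contradicts
the hypothesis, so $s$ acts trivially on $X$.
\end{proof}

\begin{thm}\label{reduced}
Let $N$ be a closed normal subgroup of a locally compact group $G$, and let
$R=\Rad(N)$. The following are equivalent:
\begin{enumerate}
\item $Y^G_{G/N}$ is an $A\times G\times_rN$--$A\times_rG/N$ imprimitivity
bimodule for every reduced coaction of $G$;
\item $A\times G\times_rN$ is Morita equivalent to $A\times_rG/N$ for every
reduced coaction of $G$;
\item the centralizer of $N/R$ in $G/R$ is open;
\item $C^*_r(G)$ has an $N$-invariant state.
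\end{enumerate}
\end{thm}

\begin{proof}
The subgroup $R$ is characteristic in $N$, hence normal in $G$.
Corollaries~\ref{tempered} and~\ref{bimodule} give
(3)$\Rightarrow$(4)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial.

Assume (2). By Propositions~\ref{example} and~\ref{necessary}, there is a
nonempty weak* compact $N$-invariant set of states of $C^*_r(G)$. Take
$\psi$ in this set, with GNS representation $\pi$ and cyclic vector $\xi$,
and put
\[
d(s)=\sup_{n\in N}\|\pi(n^{-1}sn)\xi-\xi\|\qquad\text{for }s\in G.
\]
This function is subadditive, symmetric, and invariant under conjugation by
$N$. By \eqref{equi}, $d(s)\to0$ as $s\to e$.

Suppose that $d(s)<1/2$ and $n\in N$. The commutator
$c=s\cdot ns^{-1}n^{-1}$ lies in $N$, and $d(c)\le2d(s)<1$. Hence
$\operatorname{Re}\psi(t^{-1}ct)>1/2$ for all $t\in N$. The restriction of
$\psi$ to $N$ is a state of $C^*_r(N)$, so Lemma~\ref{boundary} applied to
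$N$ gives $c\in R$. Thus a neighborhood of $e$ centralizes $N$ modulo $R$,
which is (3).
\end{proof}

\begin{cor}\label{landstad}
Every reduced coaction of $G$ is nondegenerate if and only if $\Rad(G)$ is
open. In particular, every nonamenable almost connected group has a
degenerate reduced coaction.
\end{cor}

\begin{proof}
Take $N=G$. The center of $G/\Rad(G)$ is an amenable normal subgroup, hence
trivial, so (3) says that $\Rad(G)$ is open. An open subgroup of an almost
connected group has finite index, which gives the last statement.
\end{proof}

For $N=G$, the equivalence of (3) and (4) is the theorem of \cite{KR}.
Condition (3) can fail for discrete $N$. For example, let $N$ be free on
generators $x_k,y_k$ $(k\ge1)$, and let $G=N\rtimes\prod_k\mathbb Z/2$,
where the $k$th factor exchanges $x_k$ and $y_k$.

The same arguments handle an amenable closed subgroup $H$ that need not be
normal. Such a group fixes a point in every nonempty compact convex
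invariant set of states. So Mansfield's bimodule works for $H$ and all
reduced coactions if and only if $C^*_r(G)$ has an $H$-invariant state. For
$H$ neither normal nor amenable, Corollary~\ref{tempered} is sufficient and
Proposition~\ref{necessary} gives an obstruction, but we do not know the
exact condition.

\section{Imprimitivity for Full Coactions}

Call a closed normal subgroup $N$ \emph{tame} in $G$ if every full coaction
of $G$ is $N$-nondegenerate. By Theorem~\ref{criterion}, this means that
$\lambda_{G/N}$ is smoothing for every full coaction.

\begin{lem}\label{open}
If $\Rad(N)$ is open in $N$, then $N$ is tame in $G$.
\end{lem}

\begin{proof}
Put $R=\Rad(N)$. Since $N/R$ is discrete and normal in $G/R$, each of its
finitely generated subgroups has open centralizer in $G/R$. Let $(H_i)$ be
the inverse images of these subgroups in $N$. By Corollary~\ref{tempered}
and Lemma~\ref{quasi}, each $\lambda_{G/H_i}$ is smoothing for every full
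coaction.

The $H_i$ are open subgroups that increase to $N$. So the trivial
representation of $N$ is weakly contained in the family
$(\lambda_{N/H_i})$. By continuity of induction \cite[Theorem~F.3.5]{BHV},
$\lambda_{G/N}$ is weakly contained in the family $(\lambda_{G/H_i})$. Now
apply Lemma~\ref{smooth}.
\end{proof}

\begin{lem}\label{extension}
Let $N_1\subset N$ be closed normal subgroups of $G$. If $N_1$ is tame in
$G$ and $N/N_1$ is tame in $G/N_1$, then $N$ is tame in $G$.
\end{lem}

\begin{proof}
Let $\delta$ be a full coaction of $G$ on $A$. Put
$\sigma=\lambda_{G/N_1}$, and let $A_1$ be the closed span of
$\delta_{A(G/N_1)}(A)$. Theorem~\ref{criterion}, applied to the restricted
coaction of $G/N_1$, gives
\[
\delta_u(A)\subset A_1+\ker\bigl((\iota\otimes\sigma)\circ\delta\bigr)
\qquad\text{for }u\in A(G/N).
\]
This kernel is contained in $\ker j_\sigma$, which equals $\ker j_A$ by
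\eqref{fell}. Since $N_1$ is tame, $j_A(A_1)\subset j_A(A_0)$. So
$\lambda_{G/N}$ is smoothing.
\end{proof}

We need three standard facts. A connected locally compact group modulo its
amenable radical is a finite product of noncompact simple connected Lie
groups with trivial center. A connected Lie group with noncompact simple
Lie algebra has property~(T) unless that algebra is $\mathfrak{so}(n,1)$ or
$\mathfrak{su}(n,1)$, in which case it does not \cite[Theorem~3.5.4]{BHV}.
Finally, by Iwasawa's splitting theorem \cite{HM}, a connected locally
compact group is the product of a compact normal subgroup and a continuous
homomorphic image of a connected Lie group.

\begin{lem}\label{connected}
If $N$ is connected and has no noncompact quotient with property~{\rm(T)},
then $N$ is tame in $G$.
\end{lem}

\begin{proof}
Put $R=\Rad(N)$ and $S=N/R$. The symmetric space of $S$ is a product
$X=X_1\times\dots\times X_m$ of real or complex hyperbolic spaces. Realize
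each $X_i$ as the open unit ball of some $\R^n$ or $\C^n$, with
\[
\cosh^2d(x,y)=\frac{|1-\langle x,y\rangle|^2}{(1-|x|^2)(1-|y|^2)},
\]
using the same model for isomorphic factors of $S$. Through its conjugation
action on $S$, the group $G/R$ acts continuously on $X$ by isometries that
permute the factors. So for $\operatorname{Re}z>0$ the kernel
\[
k_z(x,y)=\prod_{i=1}^m\bigl(\cosh d(x_i,y_i)\bigr)^{-2z}
\]
is $G$-invariant. Fix $o\in X$, and put $\phi_z(s)=k_z(so,o)$.

We first factor $k_z$. Write $t=\operatorname{Re}z$ and
$(z)_l=z(z+1)\cdots(z+l-1)$. The product
$c(z)=\prod_{l\ge0}|z+l|/(t+l)$ converges, is locally bounded in $z$, and
satisfies $|(z)_l|\le c(z)(t)_l$. For $x,y$ in the ball, define vectors in
the Fock space $\bigoplus_l(\C^n)^{\otimes l}$ by
\begin{align*}
P_z(x)&=(1-|x|^2)^{z/2}\sum_{l\ge0}\frac{(z)_l}{\sqrt{(t)_l\,l!}}\,
x^{\otimes l},\\
P'_z(y)&=(1-|y|^2)^{\bar z/2}\sum_{l\ge0}\sqrt{\frac{(t)_l}{l!}}\;
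y^{\otimes l}.
\end{align*}
The binomial series gives $\|P_z(x)\|\le c(z)$, $\|P'_z(y)\|=1$, and
\[
\langle P_z(x)\otimes P_z(\bar x),\,P'_z(y)\otimes P'_z(\bar y)\rangle
=(\cosh d(x,y))^{-2z}.
\]
Taking tensor products over the factors, we get
$k_z(x,y)=\langle\eta_z(x),\eta'_z(y)\rangle$ with $\eta_z,\eta'_z$
continuous, $\|\eta_z\|_\infty\le c(z)^{2m}$ and $\|\eta'_z\|_\infty=1$.
For real $z=t$ we have $\eta_t=\eta'_t$, so $\phi_t$ is a state of
$C^*(G)$. (This positivity is classical \cite{FH}.)

Apply \eqref{T} to the functions $g\mapsto\eta_z(g^{-1}o)$ and
$g\mapsto\eta'_z(g^{-1}o)$. We obtain a normal map $\Theta_z$ on
$B(\Hh)\mathbin{\bar\otimes}VN(G)$, of norm at most $c(z)^{2m}$, with
\[
\Theta_z(T\otimes\lambda_s)=\phi_z(s)\,T\otimes\lambda_s .
\]
For each $y$, the function $z\mapsto\Theta_z(y)$ is holomorphic. Indeed,
this is clear for $y$ in the linear span of the elements
$T\otimes\lambda_s$. For general $y$, Kaplansky's density theorem shows
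that each matrix coefficient is a pointwise limit of a locally uniformly
bounded net of holomorphic functions. It is therefore holomorphic, and
local boundedness then gives holomorphy in norm.

Now let $\delta$ be a full coaction of $G$ on $A$. Let $a\in A$, let $u$ be
a continuous compactly supported positive definite function on $G/N$, and
put $b=\delta_u(a)$. For $t>0$, equation \eqref{fell} and normality give
\[
\Theta_t(j_A(b))=j_A(\delta_{\phi_t}(b))=j_A(\delta_{\phi_tu}(a)).
\]
Since $S$ is transitive on $X$, the integral $\int_S\phi_t(gs)^2\,ds$ does
not depend on $g\in G/R$. It is finite for large $t$, because volume in $X$
grows at most exponentially. For such $t$, the positive definite function
$\phi_tu$ is square-integrable on $G/R$. By Godement's theorem
\cite[13.8.6]{Dix} it lies in $A(G/R)\subset B_r(G)$. Hence
$\Theta_t(j_A(b))\in j_A(A_0)$ by Lemma~\ref{smooth}.

Modulo the closed subspace $j_A(A_0)$, the holomorphic function
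$z\mapsto\Theta_z(j_A(b))$ thus vanishes on a ray, and so vanishes
identically. Therefore $\delta_{\phi_t}(b)\in A_0+\ker j_A$ for all $t>0$.

As $t\to0$, the states $\phi_t$ converge weak* to the state $1$. Weak*
convergence of states to a state implies pointwise convergence on
$M(C^*(G))$. So $\delta_{\phi_t}(b)\to b$ weakly by \eqref{m}, and
$b\in A_0+\ker j_A$. The functions $u$ considered span a dense subspace of
$A(G/N)$, so $\lambda_{G/N}$ is smoothing.
\end{proof}

Property~(T) prevents this approximation of the trivial representation, and
it also produces counterexamples.

\begin{lem}\label{kazhdan}
Let $L$ be a second countable locally compact group with
property~{\rm(T)}, generated by elements whose conjugacy classes have $e$
in their closures. Let $L\to G$ be a continuous homomorphism whose image
lies in the closed subgroup $H$ and is not relatively compact. Then the
hypotheses of Proposition~\ref{example} can be met with $\Q=C^*(G)$.
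\end{lem}

\begin{proof}
By property~(T), $C^*(L)=\C q_L\oplus B$, where $q_L$ acts in every
representation as the projection onto the invariant vectors \cite{AW}.
Suppose that $K$ is a nonempty weak* compact $L$-invariant set of states of
$B$. Regard its elements as states of $C^*(L)$ vanishing on $q_L$. If
$\psi\in K$ and $t_ist_i^{-1}\to e$, then \eqref{equi}, applied to the
conjugates of $\psi$, gives $\psi(s)=1$. Such elements $s$ generate $L$, so
$\psi=1$ on $L$. This contradicts $\psi(q_L)=0$.

We may therefore apply Lemma~\ref{average} to a strictly positive element
$b$ of $B$. For the resulting $h_{k,i}\in L$ we have $\nu_k(b^{1/2})\to0$,
and hence $\nu_k(y)\to0$ for all $y\in B$.

Let $\kappa\colon C^*(L)\to M(C^*(G))$ be the induced nondegenerate
homomorphism. Put $q=\kappa(q_L)$, and use the images of the $h_{k,i}$ in
$H$; they fix $q$. The space $(1-q)C^*(G)$ is the closed span of the
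elements $\kappa(y)z$ with $y\in B$ and $z\in C^*(G)$, and
$\nu_k(\kappa(y)z)\le\nu_k(y)\|z\|\to0$. Finally, coefficients of $\lambda$
vanish at infinity, so $L$ fixes no nonzero vector of $L^2(G)$. Thus
$\lambda(q)=0$.
\end{proof}

\begin{thm}\label{full}
Let $N$ be a closed normal subgroup of a locally compact group $G$, and
consider the following conditions:
\begin{enumerate}
\item $Y^G_{G/N}$ is an $A\times G\times_rN$--$\im(j_A\times j_G|)$
imprimitivity bimodule for every full coaction of $G$;
\item $A\times G\times_rN$ is Morita equivalent to $A\times_{\delta|}G/N$
for every normal coaction of $G$;
\item $N^\circ$ has no noncompact quotient with property~{\rm(T)}.
\end{enumerate}
Then {\rm(1)}$\Rightarrow${\rm(2)}$\Rightarrow${\rm(3)}. If $N/N^\circ$ has
open amenable radical, in particular if $N$ is amenable, discrete, Lie or
almost connected, then the three conditions are equivalent.
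\end{thm}

\begin{proof}
For normal coactions $j_A\times j_G|$ is faithful, so (1) implies (2).

Suppose that (3) fails. A noncompact group with property~(T) is
nonamenable, so $N^\circ$ has a quotient $S$ that is a noncompact simple
Lie group with trivial center and property~(T). The universal cover $L$ of
$S$ has property~(T) too. It is generated by exponentials of restricted
root vectors, and each of these is contracted to $e$ by conjugation with a
suitable one-parameter subgroup.

Compact normal subgroups of $N^\circ$ map trivially to $S$. By Iwasawa's
theorem, there is thus a connected Lie group $L_0$ and a continuous
homomorphism $L_0\to N^\circ$ whose composite to $S$ is onto. By Levi's
theorem, the induced surjection of Lie algebras splits. So the covering
$L\to S$ lifts to a continuous homomorphism $L\to N^\circ$, whose image is
not relatively compact. Lemma~\ref{kazhdan} and Proposition~\ref{example}
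now give a normal coaction for which (2) fails.

Finally, assume (3) and that $N/N^\circ$ has open amenable radical. Then
$N^\circ$ is tame in $G$ by Lemma~\ref{connected}, and $N/N^\circ$ is tame
in $G/N^\circ$ by Lemma~\ref{open}. Lemma~\ref{extension} and
Corollary~\ref{bimodule} give (1).
\end{proof}

\begin{cor}\label{normal}
Let $G$ be a Lie group or an almost connected group. Every normal coaction
of $G$ is nondegenerate if and only if $G^\circ$ has no noncompact quotient
with property~{\rm(T)}.
\end{cor}

For example, $SL_2(\R)$ has degenerate reduced coactions but no degenerate
normal ones, whereas $SL_3(\R)$ has both. Lemma~\ref{kazhdan} also applies
to $L=SL_3(\mathbb Q_p)$, so (3) does not imply (1) for arbitrary $N$. We
leave open the description of all tame totally disconnected $N$.

\section{Nondegeneracy and Normalization}

The normalization of a full coaction is the coaction it induces on
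$A/\ker j_A$. It is nondegenerate exactly when $j_A(A)=j_A(A_0)$. The
examples of this section show that a full coaction can be degenerate even
though its normalization is not.

\begin{thm}\label{ideal}
For a locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item every full coaction of $G$ is nondegenerate;
\item every full coaction of $G$ with nondegenerate normalization is
nondegenerate;
\item $C^*(G)$ has no nonzero closed ideal $J\subset\ker\lambda$ such that
\begin{equation}\label{J}
\delta_G(J)(1\otimes C^*(G))\subset J\otimes C^*(G).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Write $\Q=C^*(G)$. Clearly (1) implies (2).

Suppose that $J$ violates (3). Put
\[
A=\{(x,y)\in\Q\oplus\Q:x-y\in J\}=D+(0\oplus J),
\]
where $D$ is the diagonal copy of $\Q$. By \eqref{J}, the homomorphism
$\delta=\delta_G\oplus\delta_G$ satisfies
$\delta(A)(1\otimes\Q)\subset A\otimes\Q$. Moreover
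$\clsp\,\delta(D)(1\otimes\Q)=D\otimes\Q$, and $D$ contains an approximate
identity for $A$. So $\delta$ is a full coaction on $A$.

The representation $(\iota\otimes\lambda)\circ\delta_G$ is equivalent to a
multiple of $\lambda$, so it kills $J$. Hence $j_A$ kills $0\oplus J$, and
so does $\delta_u$ for each $u\in A(G)$. Thus $A_0=D\ne A$, while
$j_A(A)=j_A(A_0)$. So (2) fails.

Now suppose that $\delta$ is a degenerate full coaction on some $A$. Let
$\mathcal C\subset M(\Q)$ be the closed span of the elements $m(\omega,a)$
from \eqref{m}, where $a\in A$ and $\omega\in A^*$ vanishes on $A_0$.
Taking $u\in A(G)$ in \eqref{m} gives $\lambda(\mathcal C)=0$, and taking
$u=1$ gives $\mathcal C\ne0$. For $z\in\Q$,
\[
\delta_G(m(\omega,a))(1\otimes z)
=(\omega\otimes\iota\otimes\iota)\circ(\delta\otimes\iota)
\bigl(\delta(a)(1\otimes z)\bigr),
\]
and this lies in the closure of $\mathcal C\odot\Q$. Since
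$\delta_G(\Q)(1\otimes\Q)\subset\Q\otimes\Q$, it follows that the ideal
$J=\clsp\,\Q\,\mathcal C\,\Q$ satisfies \eqref{J}. It is nonzero and
contained in $\ker\lambda$, so (3) fails.
\end{proof}

A discrete group has Kirchberg's \emph{factorization property} if the
functional $\tau$ with $\tau(s\otimes t)=1$ for $s=t$, and $0$ otherwise,
is continuous on $C^*(G)\otimes C^*(G)$. Residually finite groups have this
property; see \cite[\S\S3.7, 6.4]{BO}.

\begin{cor}\label{discrete}
\mbox{}
\begin{enumerate}
\item If $C^*(G)$ is exact, then the conditions of Theorem~\ref{ideal} hold
if and only if $G$ is amenable.
\item They hold for discrete groups with the factorization property.
\item They fail for every infinite discrete group with property~{\rm(T)}
whose finite-dimensional unitary representations are all trivial.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $G$ is amenable, then $\ker\lambda=0$. Otherwise take
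$J=\ker\lambda$. The map $(\lambda\otimes\iota)\circ\delta_G$ kills $J$,
and exactness gives $\ker(\lambda\otimes\iota)=J\otimes C^*(G)$. So
\eqref{J} holds.

(2) Let $J\subset\ker\lambda$ satisfy \eqref{J}. For each $t\in G$, the
functional $\tau(\,\cdot\otimes t)$ is a coefficient of $\lambda$, so
$\tau$ vanishes on $J\otimes C^*(G)$. Since $\tau\circ\delta_G$ is the
trivial character, that character vanishes on $J$. For $x\in J$ and
$u\in B(G)$, the element $(\iota\otimes u)(\delta_G(x))$ lies in $J$, and
the trivial character takes the value $u(x)$ on it. Hence $J=0$.

(3) Let $q\in C^*(G)$ be the Kazhdan projection, and let $\pi$ be a
faithful representation of $C^*(G)$ on $\Ll$. Then
$(\pi\otimes\pi)(\delta_G(q))$ projects onto the vectors of
$\Ll\otimes\Ll$ fixed by the diagonal action. Such a vector is a
Hilbert--Schmidt intertwiner $\bar\Ll\to\Ll$. The closures of its range and
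of the range of its adjoint are sums of finite-dimensional
subrepresentations, so $G$ acts trivially on them. It follows that
$\delta_G(q)=q\otimes q$. As $G$ is infinite, $\lambda(q)=0$, and we may
take $J=\C q$.
\end{proof}

Part (1) applies to all connected Lie groups, whose $C^*$-algebras are
nuclear \cite{Con}. Part (3) applies to infinite simple groups with
property~(T), such as the Kac--Moody examples in \cite{CR}, because
finitely generated linear groups are residually finite. For these groups
there is a full coaction on $C^*(G)\oplus\C$ whose spectral subspaces do
not have dense span. Mansfield's bimodule is nevertheless an
$A\times G\times_rN$--$\im(j_A\times j_G|)$ imprimitivity bimodule for
every normal subgroup $N$, by Theorem~\ref{full}.

\end{document}
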